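# A short proof of the graph criterion for multigeometric Cantorvals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pratsiovytyi, Vynnyshyn and Vynnyshyn used a finite graph to decide when a set defined by integer digits in an integer base contains an interval, and when it has only finitely many maximal intervals. This gives a criterion for the set of subsums of a multigeometric series with integer coefficients and ratio $1/s$ to be a Cantorval. We give a short proof of these results, based on one lemma. We also show that the colour of a single vertex decides the topological type of such a set of subsums, and we give a Cantorval criterion for all integer digit sets.

## 1. Introduction

Fix integers $s\ge 2$, $r\ge 1$ and a digit set $V$ with $\{0,r\}\subseteq V\subseteq\{0,1,\dots,r\}$. Put
$$
C=\Big\{\sum_{n\ge1}v_ns^{-n}: v_n\in V\Big\},\qquad L=\frac r{s-1},\qquad M=\lfloor L\rfloor+1 .
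$$
The set $C$ is compact, being a continuous image of $V^{\mathbb N}$. Its minimum is $0$ and its maximum is $L<M$. Intervals are always nondegenerate, and a *maximal interval* of $C$ is a connected component with more than one point.

In the *multigeometric case*, $V$ is the set of subset sums of positive integers $k_1,\dots,k_m$. Then $C$ is the set of subsums of the series
$$
\frac{k_1}{s}+\dots+\frac{k_m}{s}+\frac{k_1}{s^2}+\dots+\frac{k_m}{s^2}+\cdots .
$$

Let $T$ be the union of the ternary Cantor set and the middle thirds removed at the odd steps of its construction. A *Cantorval* is a subset of $\mathbb R$ homeomorphic to $T$.

### Previous results

Kakeya [6] determined when a set of subsums is a finite union of intervals. By a theorem of Guthrie and Nymann [3], whose proof was completed by Nymann and Sáenz [9], the set of subsums of a convergent series of positive terms is a finite union of closed intervals, a Cantor set, or a Cantorval. That theorem does not say which case occurs.

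Sufficient conditions for multigeometric series appear in [1, 2]. Jurga and Karvatskyi [5] classified the case $m=2$, $s=4$. He, Lau and Rao [4] used a finite graph to decide whether an integral self-affine set, such as $C$, has interior, and to study its boundary.

The complete criterion in the present setting is due to Pratsiovytyi, Vynnyshyn and Vynnyshyn [10]. To our knowledge theirs is the only previous proof. We now state their result.

### The graph and the theorem

Let $A=\{0,\dots,M-1\}$. For $q\subseteq A$ and $d\in\{0,\dots,s-1\}$ put
$$
q_d=(sq+d-V)\cap A,
$$
where arithmetic on sets is elementwise. Draw an edge $q\to q_d$ with label $d$, allowing loops and multiple edges. Let $G$ be the part of this graph reachable from the singletons. Paths may have length zero. This is the graph $G'$ of [10], where the set $\{M-1-i:p_i=1\}$ is written as a binary "prefix" $(p_0,\dots,p_{M-1})$.

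A *class* is a strongly connected component that contains an edge. It is *terminal* if no edge leaves it. Every vertex reaches a terminal class. The vertex $\varnothing$, if present, forms a terminal class, which we call the *zero class*. A vertex is

- *black* if it does not reach the zero class;
- *white* if it reaches no terminal class except the zero class;
- *mixed* ("black-and-white" in [10]) otherwise.

This agrees with the recursive colouring in [10], since the terminal classes reachable from a nonterminal component are those reachable from its successors. Everything reachable from a black vertex is black, and likewise for white. All vertices of a class have the same colour.

A class is *cyclic* if each of its vertices $q$ has exactly one label $k$ for which $q_k$ is in the class. Such a vertex has *property $D_1$* if $q_d$ is black for all $d<k$ and white for all $d>k$. *Property $D_2$* is the same with the two colours exchanged.

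**Theorem 1** ([10]).

**(a)** *$C$ contains an interval if and only if $G$ has a terminal class other than the zero class.*

**(b)** *$C$ has only finitely many maximal intervals if and only if the following conditions all hold:*

- (i) *every mixed class is cyclic;*
- (ii) *there is no path from one mixed class to another;*
- (iii) *in each mixed class, either all vertices have property $D_1$ or all have property $D_2$.*

**(c)** *In the multigeometric case, $C$ is a Cantorval if and only if the condition in* (a) *holds and at least one of* (i)–(iii) *fails.*

### What is new

Our main contribution is the proof of Theorem 1 in Sections 2 and 3. The proof in [10] uses twelve lemmas. Six of them establish necessity in (b), by treating each way in which (i)–(iii) can fail and constructing an infinite family of paths for it.

We observe instead that a mixed vertex records the presence of a boundary point. If there are finitely many boundary points, a mixed class can be read off from a small neighbourhood of just one of them, and (i)–(iii) follow together. The proof also shows that (ii) is redundant. We use the coding by $s$-adic intervals from [10], but assume none of that paper's results.

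Section 4, which is not needed for this proof, adds a simpler test.

**Theorem 2.** *For every digit set $V$ as above, $C$ is a Cantorval if and only if the vertex $\{0\}$ is mixed both in the graph of $V$ and in the graph of $r-V$.*

*In the multigeometric case, $C$ is a Cantor set, a finite union of closed intervals, or a Cantorval according as $\{0\}$ is white, black, or mixed.*

The Cantorval criterion of [10] covers only the multigeometric case, because it relies on the Guthrie–Nymann theorem. Our proof of Theorem 2 does not invoke that theorem.

## 2. What the colours mean

A *cell of rank $n\ge0$* is an open interval $I=\big(\frac a{s^n},\frac{a+1}{s^n}\big)$, where $a$ is an integer with $0\le a<Ms^n$. Its *children* are its $s$ subcells of rank $n+1$, numbered $0,\dots,s-1$ from left to right. Each irrational point of $(0,M)$ lies in one cell of every rank.

Give the rank $0$ cell $(a,a+1)$ the *state* $\{a\}$, and give the $d$-th child of a cell of state $q$ the state $q_d$. Thus cells correspond to paths in $G$ starting at singletons, and the subcells of $I$ correspond to paths starting at its state $q(I)$. The colour of a cell is the colour of its state.

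Define sets of integers by $Z_0=\{0\}$ and $Z_{n+1}=sZ_n+V$. For $I$ as above,
$$
s^nC=Z_n+C,\qquad q(I)=(a-Z_n)\cap A. \tag{1}
$$
Both identities follow by induction on $n$. The first uses $sC=V+C$. For the second, we have
$$
sa+d-Z_{n+1}=s(a-Z_n)+d-V,
$$
and an element $j\notin A$ of $a-Z_n$ contributes nothing to $A$. Indeed, for $v\in V$ we have $sj+d-v<0$ if $j<0$, and $sj+d-v\ge sM-r>M$ if $j\ge M$.

Let $U$ be the interior of $C$, and let $K=\overline U\subseteq C$.

**Lemma.** *A cell is black if and only if it lies in $K$, and white if and only if it is disjoint from $K$. Hence it is mixed if and only if it meets $\partial K$.*

*Proof.* If $x\in I\cap C$, write $s^nx=z+c$ with $z\in Z_n$ and $c\in C$. Then $a-z=\lfloor c\rfloor\in A$, so $q(I)\ne\varnothing$. Conversely, if $a-z\in q(I)$, then the point $s^{-n}z\in C$ is within $Ms^{-n}$ of every point of $I$.

So cells of state $\varnothing$ miss $C$, while all sufficiently short cells containing a given point outside $C$ have state $\varnothing$. The open set $I\setminus C$, if nonempty, contains an irrational point. Therefore $I\subseteq C$ exactly when no subcell of $I$ has state $\varnothing$, that is, when $I$ is black. Since $I$ is open, $I\subseteq C$ is equivalent to $I\subseteq K$.

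A vertex is non-white exactly when it reaches a black vertex. So $I$ is non-white exactly when it has a subcell contained in $C$. This means that $I$ meets $U$, or equivalently $K$. The last assertion follows because $I$ is connected. ∎

## 3. Proof of Theorem 1

**(a)** By the Lemma, $U\neq\varnothing$ if and only if some vertex is not white. This holds if and only if $G$ has a terminal class other than the zero class.

**(b)** If $C$ has finitely many maximal intervals, then $K$ is their union, so $\partial K$ is finite. Conversely, the endpoints of every maximal interval lie in $\partial K$. Hence $C$ has finitely many maximal intervals if and only if $\partial K$ is finite.

*Necessity.* Suppose that $\partial K$ is finite, and let $X$ be a mixed class. Going repeatedly around a cycle in $X$ gives arbitrarily short cells with state in $X$. Each of them meets $\partial K$, so we can choose one, $I$, that contains exactly one point $p$ of $\partial K$. Since $p$ is an endpoint of one of the finitely many disjoint intervals forming $K$, one side of $I\setminus\{p\}$ lies in $K$ and the other misses $K$. Suppose that the left side lies in $K$.

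Every $q\in X$ is the state of a subcell $J$ of $I$, and has a label $k$ with $q_k\in X$. The $k$-th child of $J$ is mixed, so it contains $p$. By the Lemma, the children to its left are black and those to its right are white. Thus $X$ is cyclic and all its vertices have property $D_1$. If instead the right side lies in $K$, they all have property $D_2$. This proves (i) and (iii). It also proves (ii), since every edge leaving $X$ ends at a black or white vertex.

*Sufficiency.* Assume (i) and (iii). We claim that a cell $I$ whose state belongs to a mixed class contains at most one point of $\partial K$. Suppose that the vertices of the class have property $D_1$; for $D_2$, exchange left and right.

Following the edges inside the class gives nested cells $I=I_0\supset I_1\supset\cdots$, whose closures shrink to a point $p$. An irrational $x\in I\setminus\{p\}$ lies, for some $n$, in a child of $I_n$ other than $I_{n+1}$. By $D_1$, this child is black if $x<p$ and white if $x>p$. The irrationals are dense, $K$ is closed and $U$ is open. So the part of $I$ to the left of $p$ lies in $K$, while the part to the right misses $U$ and hence $K$. This proves the claim.

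Let $N$ be the number of vertices of $G$. The path leading to a mixed cell of rank $N$ consists of mixed vertices and repeats one of them, so it visits a mixed class. By the claim, the cell contains at most one point of $\partial K$. The other cells of rank $N$ contain none. The finitely many cells of rank $N$ cover all but finitely many points of $[0,M]$, so $\partial K$ is finite.

**(c)** As in [10], we use that $C$ is a finite union of closed intervals, a Cantor set, or a Cantorval. (This is the theorem of [3, 9] quoted above; Section 4 also proves it directly for our series.) Only the third type has infinitely many maximal intervals, so (c) follows from (a) and (b). ∎

## 4. One vertex suffices

The proof of Theorem 2 combines the Lemma with three classical ideas. These are the comparison of a gap endpoint with an end of the whole set [9], the matching of intervals and gaps used to show that Cantorvals are homeomorphic [3, 7, 8], and Kakeya's greedy argument [6].

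*Proof of Theorem 2.* By (1), $C$ is the union of the copies $s^{-n}(z+C)$, $z\in Z_n$, which have diameter $s^{-n}L$. Hence $C$ has no isolated points, and either $U=\varnothing$ or $C=K$.

All the cells $(0,s^{-n})$ have state $\{0\}$. By the Lemma, $\{0\}$ is therefore white exactly when $U=\varnothing$. It is black exactly when $C$ contains some interval $[0,\varepsilon]$, and then $[0,1]\subseteq C$. Replacing $V$ by $r-V$ replaces $C$ by $L-C$. So the first assertion says that $C$ is a Cantorval if and only if
$$
C=K,\quad\text{and $C$ contains no interval $[0,\varepsilon]$ or $[L-\varepsilon,L]$.} \tag{2}
$$

*Necessity of* (2). A Cantorval contains an interval, so $C=K$. Every point of the ternary Cantor set is a limit of middle thirds from even steps, so it has no connected neighbourhood in $T$. Thus every nonempty connected, relatively open subset of $T$ is an open interval. If $C$ contained $[0,\varepsilon]$ or $[L-\varepsilon,L]$, it would have a half-open interval as a relatively open subset, and could not be homeomorphic to $T$.

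*Sufficiency of* (2). Let $(a,b)$ be a *gap*, that is, a bounded component of $\mathbb R\setminus C$. Choose $n$ with $s^{-n}L<b-a$. Each copy $s^{-n}(z+C)$ lies on one side of the gap. The copy containing $b$ must start at $b$. The other copies on that side start at or after $b+s^{-n}$, because $Z_n\subseteq\mathbb Z$. Hence
$$
C\cap[b,b+s^{-n})=b+s^{-n}\big(C\cap[0,1)\big).
$$
By (2), no interval in $C$ starts at $b$. By reflection, none ends at $a$.

Let $\mathcal F$ be the family of all gaps and all components of $U$. These are countably many disjoint open intervals, and their union $[0,L]\setminus\partial C$ is dense in $[0,L]$. No two share an endpoint. For a gap and a component of $U$ this was just proved. A common endpoint of two gaps would be isolated in $C$, and a common endpoint of two components of $U$ would lie in $U$. By (2), no member of $\mathcal F$ has $0$ or $L$ as an endpoint.

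Let $H$ be the open interval between two members of $\mathcal F$, or between a member and $0$ or $L$. By the preceding paragraph, $H$ is nonempty and is not contained in any member. So $H$ is neither contained in $C$ nor disjoint from $C=\overline U$. It therefore meets both a gap and a component of $U$. It contains them, since its endpoints lie in no member of $\mathcal F$.

The middle thirds from even and odd steps have the same property: both kinds occur between any two of them, and on either side of each. Cantor's back-and-forth construction now gives an order-preserving bijection from $\mathcal F$ to the middle thirds, sending gaps to even steps and components of $U$ to odd steps. Map each member of $\mathcal F$ onto its partner by an increasing affine map. The result is an increasing bijection between dense subsets of $(0,L)$ and $(0,1)$, so it extends to a homeomorphism $[0,L]\to[0,1]$. This homeomorphism carries $C$ onto $T$.

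*The multigeometric case.* Here $V=r-V$, so $C$ is a Cantorval if $\{0\}$ is mixed. If $\{0\}$ is white, then $C$ is compact, perfect and nowhere dense, so it is a Cantor set.

If $\{0\}$ is black, then $[0,1]\subseteq C$. Order the terms of the series as $x_1\ge x_2\ge\cdots$ and put $\rho_n=\sum_{i>n}x_i$. Choose $n_0$ with $x_{n_0}\le1$. Every subsum is at most $\rho_n$ or at least $x_n$, so $x_n\le\rho_n$ for all $n>n_0$. The greedy algorithm then represents every number in $[0,\rho_{n_0}]$ by terms with $n>n_0$, because the remainder after step $n$ stays in $[0,\rho_n]$. Hence $C$ is a finite union of translates of $[0,\rho_{n_0}]$. ∎

**Remark.** For general digit sets both graphs are needed. Take $s=3$ and $V=\{0,4,5,6\}$, so that $L=3$ and $[2,3]\subseteq C$. By (2), $C$ is not a Cantorval. Yet $\{0\}$ is mixed, because $C\cap[0,1]=C/3$ contains $[2/3,1]$ and misses $(1/3,4/9)$.

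**Example.** The new example in [10] has $(k_1,k_2,k_3)=(1,4,16)$ and $s=5$. Here $V=\{0,1,4,5,16,17,20,21\}$ and $M=6$. It can be checked without constructing the whole graph. Writing sets as strings of their elements, we have:

| $q$ | $q_0$ | $q_1$ | $q_2$ | $q_3$ | $q_4$ |
|---|---|---|---|---|---|
| 01 | 0145 | 0125 | 123 | 234 | 0345 |
| 13 | 0145 | 0125 | 0123 | 1234 | 2345 |
| 34 | 034 | 0145 | 0125 | 123 | 234 |

Every entry contains $\{0,1\}$, $\{1,3\}$ or $\{3,4\}$, and the maps $q\mapsto q_d$ preserve inclusion. So $\{0,1\}$ never reaches $\varnothing$ and is black. The paths
$$
\{0\}\xrightarrow{1}\{0,1\},\qquad \{0\}\xrightarrow{3}\{2,3\}\xrightarrow{0}\{5\}\xrightarrow{2}\varnothing
$$
show that $\{0\}$ is mixed. Hence $C$ is a Cantorval.
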